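\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{kor}[satz]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{koro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[satz]{Definition}
\newtheorem{bem}[satz]{Remark}
\newtheorem*{term}{Terminology}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\an}{\mathrm{an}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ord}{ord}
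\DeclareMathOperator{\ret}{ret}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\par\medskip\noindent\underline{\textbf{#1. Step:}} #2\par\smallskip}

\title[Approximation of closed positive forms by cycles]{Approximation of closed positive forms by algebraic cycles on non-archimedean toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the non-archimedean version of Demailly's Hodge conjecture for positive currents. Over the completed field of Puiseux series, we show that every closed positive form of bidimension $(1,1)$ in the sense of Chambert-Loir and Ducros on a smooth projective toric variety is a weak limit of effective algebraic $1$-cycles. No invariance under the torus is assumed, and the same holds for direct images of such forms from other projective varieties. In every bidimension $(p,p)$ with $2\le p\le n-2$, we show that the corresponding statement for toric $n$-folds is false.
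\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Closed positive currents are the analytic counterpart of effective cycles. Demailly \cite{Dem} asked whether every closed strongly positive current with a Hodge class on a complex projective manifold is a weak limit of effective cycles. He proved this in codimension one and showed that the general statement would imply the Hodge conjecture. Babaee and Huh \cite{BH} found a counterexample of bidimension $(2,2)$ on a toric fourfold, and Adiprasito and Babaee \cite{AB} gave counterexamples in all dimensions and codimensions greater than one. Their obstruction is the Hodge index theorem, which says nothing about curves.

Chambert-Loir and Ducros \cite{CLD} defined forms, currents and positivity on Berkovich spaces, building on the superforms of Lagerberg \cite{Lag}. A basic problem about their theory is to decide whether this analytic positivity agrees with the positivity that comes from algebraic geometry. So far the comparison has mostly concerned functions and metrics. Gubler and K\"unnemann \cite{GK2} treated formal metrics. Wanner \cite{Wa} showed that continuous psh functions on curves are the continuous subharmonic functions of Thuillier \cite{Th}, and deduced results on pullback and regularization. Gubler and Rabinoff \cite{GR} and Wu \cite{Wu} have developed and compared classes of psh functions in higher dimension. In higher codimension a current is no longer described by a function, and the comparison problem becomes Demailly's question. In this paper we answer it for smooth forms on toric varieties.

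In Section 2, we recall forms and currents and describe a smooth form on a skeleton. We call a current \emph{approximable} if it is a weak limit of effective cycles with real coefficients. Our main result is the following.

\begin{thm}\label{thmA}
Let $k$ be an algebraically closed field of characteristic zero, and let $K$ be the completed algebraic closure of $k((\varpi))$. Let $\varphi\colon Y\to X$ be a morphism from a projective variety of dimension $n\geq1$ to a smooth projective toric variety over $K$, defined over a finite extension of $k((\varpi))$. If $T$ is a closed positive smooth $(n-1,n-1)$-form on $Y^{\an}$, then the current $\varphi_*T$ is approximable.
\end{thm}

In particular, every closed positive smooth form of bidimension $(1,1)$ on $\PP^{n,\an}$ is a limit of curves. Neither $T$ nor the test forms have to come from the tropicalization of the torus. They may involve any rational functions, so the theorem concerns all skeletons of $\PP^n$ at once. For a subvariety $Y\subset\PP^q$, it produces curves in $\PP^q$ even when curves in $Y$ cannot approximate $T$ (see Remark \ref{abelian}).

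Tropical curves with loops are in general not tropicalizations of algebraic curves \cite{Sp}, so exact lifting is not available. In Section 3, we prove a substitute. We glue analytic curves in $X^{\an}$ along annuli on which they are close but not equal. We then show that the result is approximated by algebraic curves, with an error controlled by its unglued ends. The tool is a semipositive metric on a ruled surface, whose positivity is checked by subharmonicity on curves.

In Section 4, we prove Theorem \ref{thmA}. Two annuli with the same tropicalization are usually far apart. The key construction joins two families of $N^n$ such annuli to any prescribed precision and creates only $O(N^{n-1})$ new ends. The Hahn--Banach theorem then turns a test form that is non-negative on all curves into a field of covectors on a skeleton, and we integrate this field by parts against $T$. Duality of this kind goes back to Sullivan \cite{Sul}, and the passage from networks to monotone fields is familiar from the theory of trusses \cite{BGS}.

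In Section 5, we show that the restriction to curves is necessary. The proof uses the fan of Babaee and Huh and follows their extremality argument, which originates in \cite{Dem}.

\begin{thm}\label{thmB}
Let $K$ be any algebraically closed, complete, non-trivially valued non-archimedean field, and let $2\le p\le n-2$. There are a smooth projective toric variety $X$ of dimension $n$ over $K$ and a closed strongly positive smooth $(n-p,n-p)$-form on $X^{\an}$ which is not approximable.
\end{thm}

Together, the two theorems give a dichotomy in codimension at least two.

\begin{koro}
Let $K$ be as in Theorem \ref{thmA} and let $1\le p\le n-2$. All closed strongly positive smooth forms of bidimension $(p,p)$ on all smooth projective toric $n$-folds over $K$ are approximable if and only if $p=1$.
\end{koro}

Theorem \ref{thmA} extends at once to weak limits of direct images of smooth forms. We do not prove it for arbitrary closed positive currents, nor in positive residue characteristic. We also do not treat codimension one.

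\begin{term}
The field $K$ is algebraically closed and complete for a non-trivial non-archimedean absolute value, and $\val:=-\log|~|$. In Sections 2 to 4, it is as in Theorem \ref{thmA}. There we normalize $\val(\varpi)=1$ and fix compatible powers $\varpi^e$ for $e\in\Q$. Varieties are integral. An \emph{analytic curve} is a smooth separated $K$-analytic curve without boundary, not necessarily connected. We write $dd^c$ for Thuillier's Laplacian, so that $dd^c\log|f|=\dv(f)$. Products, quotients and powers of points of a torus are taken coordinatewise.
\end{term}

\section{Preliminaries on smooth forms and skeletons}

We use the smooth forms of \cite{CLD}; see also \cite{Gub} and \cite[\S3]{Wa}. Locally, such a form is the pullback of a superform on $\R^r$ by $(\val f_1,\dots,\val f_r)$ for invertible functions $f_i$. It is \emph{closed} if $d'$ and $d''$ annihilate it. It is \emph{strongly positive} if, on each polyhedron of the tropicalization, it is a non-negative combination of products of forms $d'\ell\wedge d''\ell$. In bidegrees $(1,1)$ and $(n-1,n-1)$ we just say \emph{positive}.

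\begin{defn}
Let $X$ be a projective variety. A current of bidimension $(p,p)$ on $X^{\an}$ is \emph{approximable} if it lies in the closure of the convex cone generated by the currents of integration over $p$-dimensional subvarieties. The topology is that of pointwise convergence on smooth $(p,p)$-forms.
\end{defn}

By the Hahn--Banach theorem, a current $S$ is approximable if and only if $S(\alpha)\ge0$ for every smooth $(p,p)$-form $\alpha$ whose integral over every $p$-dimensional subvariety is non-negative.

Let $F\colon W\to X^{\an}$ be a morphism from an analytic curve, and let $\alpha$ be locally given by $\sum a_{ij}\,d'\ell_i\wedge d''\ell_j$ with $\ell_i=\val f_i$. We view $F^*\alpha$ as the measure $\sum a_{ij}\,(\ell_i\circ F)'(\ell_j\circ F)'\,ds$, where $s$ is arc length. It is carried by a locally finite graph. If $W$ is projective, its total mass is the integral of $\alpha$ over the cycle $F_*W$ (cf.~\cite{BPR}).

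\begin{defn}\label{pres}
Let $s_0,\dots,s_l$ be sections without common zero of a line bundle on $X$, and let $R\in\Q_{>0}$. Put
$$\lambda_a:=\min\bigl(R,\ \log\max_b|s_b|-\log|s_a|\bigr),\qquad \lambda:=(\lambda_a)_a\colon X^{\an}\to\R^{l+1}.$$
We say that $\lambda$ \emph{presents} a smooth form if every $y\in\lambda(X^{\an})$ has a neighborhood $\Omega$ with the following property. On $\lambda^{-1}(\Omega)$, the form is the pullback of a superform by the functions $\lambda_a-\lambda_b=\val(s_a/s_b)$ for which $y_a,y_b<R$.
\end{defn}

This property is preserved if we add sections or increase $R$.

\begin{lem}\label{lem:pres}
Let $L$ be an ample line bundle on $X$. Every smooth form on $X^{\an}$ is presented by sections of a power of $L$.
\end{lem}

\begin{proof}
Take a tropical chart around a given point, with invertible functions $f_i$ on an open subset $U\subset X$. There is a section $s$ of a power of $L$, not vanishing at the point, such that $\{s\ne0\}\subset U$ and all $f_is$ are global sections. We shrink the chart to $\{s\neq0\}$. Finitely many such charts cover $X^{\an}$. After multiplying by powers of the respective $s$, all the sections belong to the same power of $L$. For large $R$, the charts still cover $X^{\an}$ if we impose $\lambda_a<R$ for the sections used in each of them. These smaller charts are preimages of open sets under $\lambda$.
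\end{proof}

Now let $X$ be a smooth projective toric variety with torus $\TT=\G_m^q$. A morphism $F$ from an analytic curve to $X^{\an}$ is \emph{admissible} if no connected component is mapped into the toric boundary. Then $F$ is a $q$-tuple of non-zero meromorphic functions, and $\ord_cF\in\Z^q$ is defined at every $K$-point $c$.

\begin{lem}\label{lem:omega}
Let $\alpha$ be a smooth $(1,1)$-form on $X^{\an}$. There are a smooth $(1,1)$-form $\omega$ on $X^{\an}$, a function $\Psi$ on $\TT^{\an}$, a positively homogeneous Lipschitz function $h\colon\R^q\to\R$ and $\kappa\in\Q_{>0}$ such that every admissible $F\colon W\to X^{\an}$ satisfies:
\begin{enumerate}
\item $F^*\omega\ge0$ and $F^*(\omega-\alpha)\ge0$;
\item $dd^c(\Psi\circ F)=F^*\omega-\sum_c h(\ord_cF)\,\delta_c$;
\item if $\theta\colon W\to\TT^{\an}$ satisfies $|\theta_i-1|\le e^{-\kappa}$ for all $i$, then $F$ and $\theta\cdot F$ give the same pullbacks of $\alpha$, $\omega$ and $\Psi$.
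\end{enumerate}
The form $\omega$ is the curvature of a smooth metric on an ample line bundle.
\end{lem}

\begin{proof}
We present $\alpha$ by a constant $R$ and sections $s_a$ of a very ample toric line bundle with polytope $\Pi$. These are Laurent polynomials with exponents in $\Pi$. We may assume that their coefficients have absolute value at most $1$ and that all monomials $\chi^m$ with $m\in\Pi\cap\Z^q$ occur among them. Then $\max_a|s_a|=\max_m|\chi^m|$.

Let $\gamma$ be a smooth probability density on $\R$ which is positive exactly on $(-R,R)$, and put
$$\mathsf M(y):=\int\max_a(y_a+r_a)\prod_a\gamma(r_a)\,dr .$$
This function is smooth, and it does not depend on $y_a$ where $y_a<\max y-2R$. Its Hessian is $\sum_{a<b}p_{ab}\,(dy_a-dy_b)^2$, where $p_{ab}=-\partial_a\partial_b\mathsf M\ge0$. Moreover $p_{ab}(y)>0$ if $y_a,y_b>\max y-R$.

Put $\Psi:=m_0\,\mathsf M(\log|s_0|,\dots,\log|s_l|)$ for a positive integer $m_0$. It defines a smooth metric on the $m_0$-th power of the line bundle, and we let $\omega$ be its curvature. By compactness, (i) holds for large $m_0$. The Poincar\'e--Lelong formula gives (ii) with $h(v)=m_0\max_{m\in\Pi}\langle -m,v\rangle$.

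Finally, define $\lambda$ with $3R$ in place of $R$. It presents $\alpha$ and $\omega$, and
\begin{equation}\label{Psi}
\Psi=m_0\bigl(\log\max_m|\chi^m|+\mathsf M(-\lambda)\bigr).
\end{equation}
In (iii) we have $|s_a(\theta F)-s_a(F)|\le e^{-\kappa}\max_m|\chi^m(F)|$. For $\kappa>3R$ this gives $\lambda\circ(\theta F)=\lambda\circ F$, and (iii) follows.
\end{proof}

\subsection*{The setting of Sections 3 and 4}
Let $\varphi\colon Y\to X$ and $T$ be as in Theorem \ref{thmA}. We fix a smooth $(1,1)$-form $\alpha$ on $X^{\an}$ with
\begin{equation}\label{hyp}
\int_C\alpha\ge0\qquad\text{for every curve }C\subset X.
\end{equation}
We have to show that $\int_YT\wedge\varphi^*\alpha\ge0$. This is clear for $n=1$, so let $n\ge2$. Replacing $X$ by an orbit closure, we may assume that $\varphi(Y)$ meets $\TT$. We fix $\omega,\Psi,h,\kappa$ as in Lemma \ref{lem:omega}.

Choose a presentation of $T$. Consider its functions $\lambda_a$, together with the pullbacks of those in \eqref{Psi}. They are model functions. They do not change under small perturbations of the sections, so they are defined over a finite extension of $k((\varpi))$.

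Replacing $Y$ by an alteration multiplies our integral by the degree. By de Jong's theorem \cite[Theorem 6.5]{dJ}, we may therefore assume that $Y$ has a strictly semistable model over a finite extension with two properties. All these functions are given by vertical $\Q$-Cartier divisors. The union of the special fiber and the closure of $\varphi^{-1}(X\setminus\TT)$ has strict normal crossings.

Let $\Delta$ be the skeleton of the model and $\ret\colon Y^{\an}\to\Delta$ the retraction \cite{Ber,GRW}. The functions $\lambda_a$ factor through $\ret$ and are affine on every face. The letter $\sigma$ always denotes an $n$-dimensional face, and a \emph{wall} is a facet of some $\sigma$. Local equations $z_1,\dots,z_n$ of components of the special fiber identify $\sigma$ with a dilated standard simplex in $\R^n$ and give an isomorphism
$$Y_\sigma:=\ret^{-1}(\sigma^\circ)\simeq\trop^{-1}(\sigma^\circ)\subset\G_m^{n,\an}.$$
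No horizontal component passes through a point where $n+1$ vertical components meet. Hence $\varphi(Y_\sigma)\subset\TT^{\an}$.

Recall that a unit on the preimage of a convex open subset of $\R^n$ has the form $g=cz^m(1+e)$ with $|e|<1$ everywhere. From its Laurent expansion we get
\begin{equation}\label{lip}
|g(\theta z)/g(z)-1|\le\max_j|\theta_j-1|\qquad\text{if all }|\theta_j-1|<1 .
\end{equation}
The valuations of the coordinates of $\varphi$ are affine functions on $\sigma^\circ$. By \eqref{Psi}, the function $\Psi\circ\varphi$ on $Y_\sigma$ comes from a Lipschitz function on $\sigma$.

On $Y_\sigma$, the forms $\varphi^*\alpha$ and $T$ come from superforms on $\sigma$ which are smooth up to the boundary. We write $\varphi^*\alpha=\sum a_{ij}\,d'x_i\wedge d''x_j$ and regard $a=(a_{ij})$ as a field of bilinear forms. We define a matrix field $\Theta_\sigma$ by letting $\Theta_\sigma^{ij}\,dx$ be the measure of $T\wedge d'x_i\wedge d''x_j$. Since $T$ is positive and closed, $\Theta_\sigma$ is symmetric, positive semidefinite and divergence free. The form $T\wedge\varphi^*\alpha$ puts no mass over the faces of dimension less than $n$. Thus
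\begin{equation}\label{integral}
\int_YT\wedge\varphi^*\alpha=\sum_\sigma\int_\sigma\langle\Theta_\sigma,a\rangle\,dx .
\end{equation}

We need one known result on metrics. It combines the curve criterion of \cite[Theorem 0.1]{GK2} with the approximation of semipositive model metrics by Fubini--Study metrics (see \cite{Zh} and \cite[\S7]{BE}). Piecewise $\Q$-linear metrics are model metrics by \cite[\S8]{GK1}, and on curves the two notions of subharmonicity agree by \cite{Wa}.

\begin{prop}\label{FS}
Let $\Lambda$ be an ample $\Q$-line bundle on a projective variety, with a piecewise $\Q$-linear metric. Suppose that its local potentials are subharmonic on the normalization of every curve. Then for every $\delta>0$ there are $d\geq 1$ and sections $s_1,\dots,s_m$ of $\Lambda^{d}$ with $e^{-\delta d}\le\max_j\|s_j\|\le1$ everywhere.
\end{prop}

\section{Gluing analytic curves approximately}

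In this section, we extend \eqref{hyp} to curves that have ends and whose map to $X$ is only defined up to a small error.

\begin{defn}
A \emph{patched curve} consists of an analytic curve $W$, a finite open covering $(W_b)$, admissible morphisms $F_b\colon W_b\to X^{\an}$, and finitely many disjoint open annuli $A_j=\{0<\val t<\ell_j\}$ in $W$ with $\ell_j\in\Q$, called \emph{ends}. We require:
\begin{enumerate}
\item On $W_b\cap W_{b'}$ with $b\ne b'$, both maps take values in $\TT^{\an}$, and each coordinate of $F_b/F_{b'}$ is within $e^{-\kappa-1}$ of $1$.
\item The \emph{core} $V:=W\setminus\bigcup_jA_j$ is compact, and each $A_j$ is attached to it only at $\val t=0$.
\item Each $A_j$ lies in some $W_b$, and $F_b|_{A_j}$ factors through some $\varphi|_{Y_\sigma}$.
\end{enumerate}
We put $\cost(W):=\sum_j1/\ell_j$.
\end{defn}

By Lemma \ref{lem:omega}, the measures $F^*\alpha$ and $F^*\omega$ and the function $\Psi\circ F$ are well defined on $W$. So are the vectors $\ord_cF$.

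\begin{prop}\label{prop:glue}
There is a constant $c_0$, depending only on the data fixed in Section 2, such that every patched curve satisfies
$$\int_VF^*\alpha\ \ge\ -c_0\cost(W).$$
\end{prop}

\begin{proof}
We may assume that $W$ is connected. We enlarge each end to the disc $\{\val t>0\}$. This gives a compact analytic curve, hence a smooth projective curve $C$ \cite{FM}.

On $A_j$, the tropicalization of the map to $Y_\sigma$ has constant slope, of size at most $\operatorname{diam}(\sigma)/\ell_j$. Hence $\Psi\circ F$ and the valuations of the coordinates of $F$ have slopes $O(1/\ell_j)$ on $A_j$. Here and below, the implied constants depend only on the fixed data.

Put $\beta:=\omega-\alpha$. Let $\Gamma\subset V$ be a finite graph carrying the positive measure $F^*\beta|_V$. Fix small rational numbers $\eps,\delta>0$. We will construct a finite cover of $C$ with a true morphism to $X$ that is close to $F$ on most sheets over $\Gamma$.

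\step{1}{A semipositive metric for one coordinate.}

Let $g_b$ be the $i$-th coordinate of $F_b$. The divisor $E:=\dv(g_b)$ and the function $\log|g_b|$ do not depend on $b$, and $E$ is supported in $V$. We define two functions on $C^{\an}$.
\begin{itemize}
\item The function $G$ equals $\log|g_b|$ on $V$ and where $\val t\le2\ell_j/3$. It is extended by constants over the remaining discs.
\item The function $r$ equals $\kappa+1$ on $V$. It decreases linearly to $0$ as $\val t$ runs from $0$ to $\ell_j/3$, and it vanishes beyond.
\end{itemize}
We have $dd^cG=E+\nu_1$. The measures $\nu_1$ and $dd^cr$ are carried by finitely many points of type II and have total variation $O(\cost(W))$. Let $\nu$ be the sum of $|\nu_1|+|dd^cr|$ and of a mass $\eps$ at a point of type II. Solving a Laplace equation on a skeleton, we find a $\Q$-line bundle $\mathcal A$ on $C$ with a piecewise $\Q$-linear metric of curvature $\nu$. Then
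$$|\deg E|<\deg\mathcal A\le O(\cost(W))+\eps .$$

Let $\pi\colon S\to C$ be the ruled surface compactifying the line bundle $\OO_C(-E)$, with zero section $S_0$ and section at infinity $S_\infty$. It carries a rational function $w$ with $\dv(w)=\pi^*E+S_0-S_\infty$, and $w/g_b$ is a fiber coordinate over $W_b$. Define
$$H:=\begin{cases}\log\max\bigl(1,\ e^{r}\,|w/g_b-1|\bigr)&\text{over $V$ and where }\val t<2\ell_j/3,\\[2pt]
\log\max\bigl(1,\ e^{-G}|w|\bigr)&\text{where }\val t>\ell_j/3.\end{cases}$$
The first expression does not depend on $b$, because $|g_b/g_{b'}-1|\le e^{-r}$. The two expressions agree where both are defined, because $r=0$ there. So $H$ defines a piecewise $\Q$-linear metric on $\OO(S_\infty)$ with $\|1\|=e^{-H}$.

The $\Q$-line bundle $\Lambda:=\OO(S_\infty)\otimes\pi^*\mathcal A$ has positive degree on $S_0$, on $S_\infty$ and on the fibers, so it is ample. Let $\psi$ be a local potential of $\nu$. Away from $S_\infty$, the metric of $\Lambda$ has the local potentials
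$$\max\bigl(\psi,\ \psi+r+\log|w/g_b-1|\bigr)\qquad\text{and}\qquad\max\bigl(\psi,\ \psi-G+\log|w|\bigr).$$
Near $S_\infty$, we add $\log|g_b/w|$, respectively $\log|1/w|$, to both entries. By the choice of $\nu$, the functions $\psi$, $\psi+r$ and $\psi-G$ are subharmonic where they occur. Subharmonicity is stable under pullback and maxima \cite[\S3.1]{Th}. Hence the potentials are subharmonic on every curve, and Proposition \ref{FS} gives $d$ and sections $s_j$ of $\Lambda^d$.

\step{2}{A multivalued function close to $g_b$.}

Let $s$ be a general linear combination of the $s_j$ with coefficients in $k$. Then $\|s\|\le1$, and $s$ vanishes identically on neither $S_0$ nor $S_\infty$. We also have $\|s\|\ge e^{-\delta d}$ on the copy of $\Gamma$ in $S_\infty$. To see this, subdivide $\Gamma$ so that along each open edge every non-zero $s_j$ has one dominant Laurent monomial. A general combination has no cancellation in these finitely many coefficients.

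Let $c\in\Gamma$. Over an algebraic closure of the completed residue field at $c$, the section $s$ is a polynomial $s_\infty\prod_{j=1}^d(y-y_j)$ in $y=w/g_b-1$. We evaluate its norm at the maximal point of the disc $|y|\le e^{-\kappa-1}$ and at infinity. This gives
$$\|s_\infty\|\prod_j\max(e^{-\kappa-1},|y_j|)\le1,\qquad \|s_\infty\|\,e^{-d(\kappa+1)}\ge e^{-\delta d}.$$
Hence $\sum_j\log^+(e^{\kappa+1}|y_j|)\le\delta d$. So all but at most $\delta d$ of the roots satisfy $|y_j|<e^{-\kappa}$.

Let $C_i$ be the disjoint union of the normalizations of the horizontal components of $\dv(s)$, repeated according to multiplicity. It is finite of degree $d$ over $C$. Let $w_i$ be the restriction of $w$ to $C_i$. Its divisor is the pullback of $E$ plus the pullback of $S_0-S_\infty$. The pullbacks of $S_0$ and $S_\infty$ together have degree at most $d\,\Lambda\cdot(S_0+S_\infty)\le3d\deg\mathcal A$.

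\step{3}{Comparison of the integrals.}

We do this for each of the $q$ coordinates. Let $C'$ be the normalization of $C_1\times_C\dots\times_CC_q$, and let $D$ be its degree over $C$. The functions $w_i$ define an admissible morphism $F'\colon C'\to X$.

Consider the open set over $W$ where $|w_i/g_b-1|<e^{-\kappa}$ for every coordinate $i$. Over each point of $\Gamma$, it contains at least $(1-q\delta)D$ points, counted with multiplicity. On this set, $F'^*\beta$ is the pullback of $F^*\beta$ by Lemma \ref{lem:omega}(iii). Since $F'^*\beta\ge0$ everywhere, we obtain
\begin{equation}\label{lower}
\int_{C'}F'^*\beta\ge(1-q\delta)\,D\int_VF^*\beta .
\end{equation}
Lemma \ref{lem:omega}(ii), the Lipschitz property of $h$ and the divisor estimate of Step 2 give
$$\frac1D\int_{C'}F'^*\omega=\frac1D\sum_{c'}h(\ord_{c'}F')\le\sum_{c\in V}h(\ord_cF)+O(\cost(W)+\eps).$$
Now apply Lemma \ref{lem:omega}(ii) on $V$. The last sum equals $\int_VF^*\omega$ minus the sum of the slopes of $\Psi\circ F$ into the ends. Therefore
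\begin{equation}\label{upper}
\frac1D\int_{C'}F'^*\omega\le\int_VF^*\omega+O(\cost(W)+\eps).
\end{equation}
By \eqref{hyp} we have $\int_{C'}F'^*\beta\le\int_{C'}F'^*\omega$. We combine this with \eqref{lower} and \eqref{upper} and let $\eps,\delta\to0$.
\end{proof}

\section{Approximation by curves}

\subsection{Joining families of annuli}

Let $x\in\sigma^\circ\cap\Q^n$ and $v\in\Z^n\setminus\{0\}$. For small $\rho\in\Q_{>0}$, consider
$$U_\rho:=\{(t,y)\in\G_m^{1+n,\an}:\ |\val t|<\rho,\ |\val y_j|<\rho\}\longrightarrow Y_\sigma,\qquad(t,y)\mapsto\varpi^xt^vy .$$
A \emph{twist} is an $n$-tuple $u$ of analytic functions on $U_\rho$ with $|u_j|\equiv1$. Each $u_j$ is a constant plus a function of absolute value less than $1$. Let $N\geq1$. By Hensel's lemma, the solution set of
$$(y_ju_j(t,y))^N=1,\qquad j=1,\dots,n,$$
consists of $N^n$ disjoint sections over the annulus $\{|\val t|<\rho\}$. We call these annuli, with their maps to $Y_\sigma$, an \emph{$N$-bundle of type $(x,v)$ and width $\rho$}. Each of them has tropicalization $x+\val(t)v$.

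\begin{defn}
A \emph{block} $B$ is a finite list of types $(x_i,v_i)$ together with a real number $c(B)$, such that for some $\rho$ and every $N$ there is an analytic curve $W$ with a morphism to $Y^{\an}$ satisfying:
\begin{enumerate}
\item The induced map $F\colon W\to X^{\an}$ is admissible.
\item The curve $W$ contains disjoint open $N$-bundles of the types $(x_i,v_i)$ and width $\rho$, and their parts $\{\val t\ge0\}$ are closed in $W$.
\item The complement $W_0$ of their parts $\{\val t>0\}$ is compact, and $\int_{W_0}F^*\alpha\le N^nc(B)$.
\end{enumerate}
\end{defn}

Let $\mathcal F$ be the $\Q$-vector space of finitely supported maps $f\colon\bigsqcup_\sigma(\sigma^\circ\cap\Q^n)\to\Q^n$. The \emph{boundary} of a block is $\partial B:=\sum_iv_i\delta_{x_i}\in\mathcal F$. For $f\in\mathcal F$ we put
$$\|f\|:=2c_0\sum_x\frac{|f(x)|}{\dist(x,\partial\sigma)},$$
where $\sigma$ is the face containing $x$.

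\begin{prop}\label{prop:net}
For all blocks $B_1,\dots,B_m$, we have $\sum_ic(B_i)+\|\sum_i\partial B_i\|\ge0$.
\end{prop}

\begin{proof}
We assemble the curves of the blocks into a patched curve and let $N\to\infty$.

\step{1}{Joining two opposite bundles.}

Suppose that one curve ends in a bundle of type $(x,v)$ and another in a bundle of type $(x,-v)$, both of width $\rho$. We replace $t$ by $t^{-1}$ in the second. Then both bundles are defined in the same $U_\rho$, with twists $u$ and $u'$. The first curve arrives from $\val t<0$ and the second from $\val t>0$.

Fix an integer $M\ge2(\kappa+1)/\rho$, independent of $N$. Put
$$P_j:=(u_j')^N+b_jt^M+u_j^Nt^{2M},\qquad Q_j:=1+b_j'\,t^M+t^{2M}.$$
The reductions of $P_j$ and $Q_j$ are polynomials in $t$ alone. We choose $b_j,b_j'\in k$ so that these $2n$ polynomials have altogether $4nM$ distinct roots. Define
$$Z:=\{y_j^NP_j=Q_j\ \text{ for }j=1,\dots,n\}\subset U_\rho .$$
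We describe $Z$ in three regions.

For $|t|>1$, the equations read $(y_ju_j)^N=1+e_j$ with $|e_j|\le|t|^{-M}$. By Hensel's lemma, $Z$ consists there of $N^n$ sections, each within $|t|^{-M}$ of a section of the first bundle. In the same way, for $|t|<1$ it consists of $N^n$ sections within $|t|^M$ of those of the second bundle.

For $|t|=1$, at most one of the $2n$ functions $P_j,Q_j$ has absolute value less than $1$ at a given point. If none has, then all $|y_j|=1$, and the Jacobian of the equations with respect to $y$ is invertible. So $Z$ is a smooth curve at these points.

Finally, suppose that $|t|=1$ and $|Q_j|<1$. Then $|y_j|<1$ and $|y_i|=1$ for $i\ne j$. We regard $y_j$ as a parameter in the annulus $0<\val y_j<\rho$. The reduced equations are $\widetilde Q_j(t)=0$ and $y_i^N=\widetilde Q_i(t)/\widetilde P_i(t)$ for $i\neq j$. They do not involve $y_j$, and they have $2MN^{n-1}$ solutions, all simple. By Hensel's lemma, this part of $Z$ consists of $2MN^{n-1}$ annuli of length $\rho$. The case $|P_j|<1$ is the same with the parameter $y_j^{-1}$.

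Thus $Z$ is an analytic curve, and $Z\setminus\{|y_1|=\dots=|y_n|=1\}$ consists of $4nMN^{n-1}$ annuli of length $\rho$. We declare these annuli to be ends.

We cut the first bundle down to $\val t<-\rho/2$ and the second to $\val t>\rho/2$. We glue them to $Z$ by identifying points with the same $t$ on corresponding sections. On the overlaps, the two maps to $Y_\sigma$ differ by a factor within $e^{-M\rho/2}\le e^{-\kappa-1}$ of $1$. By \eqref{lip}, the same holds for the maps to $\TT$.

Outside its ends, $Z$ has tropicalization $x+\val(t)v$. It has $N^n$ sheets over $\val t\ne0$, and the part of the core over $\val t=0$ carries no mass of $F^*\alpha$. Hence the joint replaces the parts $\{\val t\leq0\}$ and $\{\val t\geq0\}$ of the two bundles without changing the integral of $F^*\alpha$. Its ends contribute $4nMN^{n-1}/\rho$ to the cost.

\step{2}{Joining all bundles at a point.}

Let $(x,v_1),\dots,(x,v_l)$ be the types at a point $x$ that occur in the blocks, listed with repetitions. Put $v_0:=-\sum_{i\ge1}v_i$. Choose distinct $e_0,\dots,e_l\in k$ and consider the $N^n$ rational curves
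$$s\longmapsto\zeta\,\varpi^x\prod_{i=0}^l(s-e_i)^{-v_i},\qquad\zeta\in\mu_N^n .$$
On the residue disc of $e_i$, the tropicalization is $x-\val(s-e_i)v_i$. On the rest of $\PP^{1,\an}$ it equals $x$, since $\sum_{i\geq0} v_i=0$.

Fix a small rational $\eps>0$, and for $i\ge1$ remove the discs $\val(s-e_i)\ge2\eps$. Near $\val(s-e_i)=\eps$, the $N^n$ curves form a bundle of type $(x-\eps v_i,-v_i)$, with twist $\prod_{j\ne i}(s-e_j)^{v_j}$. After rescaling $t$, the $i$-th bundle of the blocks restricts to a bundle of type $(x-\eps v_i,v_i)$. We shrink the widths, discard what lies beyond these two bundles, and join them by Step 1. The integral of $F^*\alpha$ lost by shortening the blocks equals the one gained on the rational curves.

If $v_0\ne0$, we remove the discs $\val(s-e_0)\geq\ell$ and keep the $N^n$ annuli $0<\val(s-e_0)<\ell$ as ends. We can take a rational $\ell\ge\dist(x,\partial\sigma)/(2|v_0|)$ such that they map into $Y_\sigma$.

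\step{3}{Passage to the limit.}

Doing this at every point $x$, we get a patched curve $W$ with
$$\int_VF^*\alpha\le N^n\sum_ic(B_i),\qquad c_0\cost(W)\le N^n\Bigl\|\sum_i\partial B_i\Bigr\|+O(N^{n-1}).$$
The implied constant depends on the blocks but not on $N$. We apply Proposition \ref{prop:glue}, divide by $N^n$ and let $N\to\infty$.
\end{proof}

\begin{kor}\label{kor:eta}
There are real covectors $\eta(x)$, for $x\in\sigma^\circ\cap\Q^n$ and all $\sigma$, such that $|\eta(x)|\le2c_0/\dist(x,\partial\sigma)$ and every block $B$ satisfies
$$\sum_i\langle\eta(x_i),v_i\rangle\le c(B).$$
\end{kor}

\begin{proof}
For $f\in\mathcal F$, let $\mathsf p(f)$ be the infimum of $\sum_i m_ic(B_i)+\|f-\sum_im_i\partial B_i\|$ over all finite families of blocks and all $m_i\in\Q_{\ge0}$. Clearing denominators in Proposition \ref{prop:net} gives $\mathsf p(f)\ge-\|f\|$. So $\mathsf p$ is finite and sublinear. By the Hahn--Banach theorem, there is a $\Q$-linear map $\eta\colon\mathcal F\to\R$ with $\eta\le\mathsf p$. The claim follows from $\mathsf p(f)\le\|f\|$ and $\mathsf p(\partial B)\le c(B)$.
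\end{proof}

\subsection{Three kinds of blocks}

The first two kinds control $\eta$ inside a face.

\begin{lem}\label{lem:seg}
The field $\eta$ is bounded. For $x,x'\in\sigma^\circ\cap\Q^n$, we have
\begin{equation}\label{mono}
\langle\eta(x')-\eta(x),x'-x\rangle\le\int_0^1a_{x+s(x'-x)}(x'-x,x'-x)\,ds .
\end{equation}
\end{lem}

\begin{proof}
Write $x'=x+\ell v$ with $v\in\Z^n$ primitive and $\ell\in\Q_{>0}$. For $\zeta\in\mu_N^n$, consider the annulus
$$A_\zeta:=\{\zeta\varpi^xt^v:\ -\rho<\val t<\ell+\rho\}\subset Y_\sigma .$$
The disjoint union of the $A_\zeta$ shows that the types $(x,-v)$ and $(x',v)$ form a block with $c(B)=\int_0^\ell a_{x+sv}(v,v)\,ds$. Corollary \ref{kor:eta} gives \eqref{mono}.

The annulus $A_\zeta$ is locally cut out by $n-1$ binomial equations in the rational functions $z_j$, with exponents depending only on $v$. So it is an open subset of the normalization $C_\zeta$ of a projective curve in $Y$. By B\'ezout's theorem, the degree of this curve is bounded in terms of $v$. Hence the integral of $\varphi^*\omega$ over $C_\zeta$ is at most a constant $c_v$ that does not depend on $x$ or $\zeta$.

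Remove the closed annulus $\rho\le\val t\le\ell-\rho$ from every $C_\zeta$. By Lemma \ref{lem:omega}(i), what remains shows that $(x,v)$ and $(x',-v)$ form a block with $c(B)=c_v$. The two blocks together bound $|\langle\eta(x')-\eta(x),v\rangle|$ in terms of $v$ alone.

Fix a closed ball in $\sigma^\circ$. On it, $\eta$ is bounded by Corollary \ref{kor:eta}. By compactness, there is a finite set of primitive vectors such that from every point of $\sigma$ the interior of the ball is reached along $n$ linearly independent ones among them. It follows that $\eta$ is bounded.
\end{proof}

The third kind relates the faces adjacent to a wall $\tau$. For $\sigma\supset\tau$, let $\nu_\sigma$ be the affine function with primitive integral slope that vanishes on $\tau$ and is positive on $\sigma^\circ$. We use the same symbol for its slope. Fix a generator $\mathrm{vol}_\tau$ of the integral $(n-1)$-forms on $\tau$, and put $\mathrm{vol}_\sigma:=\mathrm{vol}_\tau\wedge\nu_\sigma$. A constant $(n-1)$-form $\xi$ on $\sigma$ determines a vector $\xi_\sigma$ by $\xi\wedge\mu=\langle\mu,\xi_\sigma\rangle\,\mathrm{vol}_\sigma$ for all covectors $\mu$. Then
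\begin{equation}\label{normal}
\langle\nu_\sigma,\xi_\sigma\rangle=\xi|_\tau/\mathrm{vol}_\tau .
\end{equation}

Let $\Omega\subset\Delta$ be a small open neighborhood of a point of $\tau^\circ$ which meets each face in a convex set. We call a unit $f$ on $\ret^{-1}(\Omega)$ \emph{affine} if $\val f$ factors through $\ret$ and is affine on each face.

\begin{lem}\label{lem:wall}
Let $x\in\Omega\cap\tau^\circ$ be rational and let $f_1,\dots,f_{n-1}$ be affine units. Suppose that $\xi:=d\val f_1\wedge\dots\wedge d\val f_{n-1}$ satisfies $\xi|_\tau/\mathrm{vol}_\tau>0$. Then for every $\eps\in\Q_{>0}$ such that all $x+\eps\xi_\sigma$ lie in $\Omega$, we have
$$\sum_{\sigma\supset\tau}\langle\eta(x+\eps\xi_\sigma),\xi_\sigma\rangle\le\eps\,\sup|a|\sum_{\sigma\supset\tau}|\xi_\sigma|^2 .$$
\end{lem}

\begin{proof}
We scale the $f_j$ so that $\val f_j(x)=0$. The closed analytic subset $Z:=\{f_1^N=\dots=f_{n-1}^N=1\}$ of $\ret^{-1}(\Omega)$ lies over the union of the rays $x+\R_{\ge0}\xi_\sigma$. Write $\xi_\sigma=m_\sigma v_\sigma$ with $v_\sigma$ primitive and $m_\sigma$ a positive integer.

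Over $\Omega\cap\sigma^\circ$ we have $f_j=c_jz^{p_j}(1+e_j)$, with $|e_j|<1$ and linearly independent $p_j\in\Z^n$. The residue characteristic is zero, so all rational powers of $1+e_j$ exist. Taking products of such powers, we find units $u_1,\dots,u_n$ with $|u_i-1|<1$ and $f_j=c_j(zu)^{p_j}$. By Hensel's lemma, $z':=zu$ is a new system of coordinates with the same tropicalization.

In these coordinates, $Z$ is part of a coset of the group $\{(z')^{Np_j}=1\text{ for all }j\}$. This group has $m_\sigma N^{n-1}$ components, each a translate of the one-parameter subgroup $t^{v_\sigma}$. The group $\mu_N^n$ permutes the components in $m_\sigma$ orbits of size $N^{n-1}$. Hence, near $x+\eps\xi_\sigma$, the disjoint union of $N$ copies of $Z$ consists of $m_\sigma$ bundles of type $(x+\eps\xi_\sigma,v_\sigma)$. Their twists are constant multiples of $u$, and their width can be chosen independently of $N$.

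Keep only the irreducible components of $Z$ that meet some $Y_\sigma$. They have dimension one and are not mapped into the toric boundary. We normalize them, take $N$ copies, and discard the parts beyond the bundles. The resulting set $W_0$ is compact because $\ret$ is proper. The part over $x$ carries no mass of $F^*\alpha$, because the functions $\lambda_a$ are constant there. So we have a block with boundary $\sum_\sigma\xi_\sigma\delta_{x+\eps\xi_\sigma}$ and
$$c(B)=\sum_\sigma\int_0^\eps a_{x+s\xi_\sigma}(\xi_\sigma,\xi_\sigma)\,ds .$$
Now apply Corollary \ref{kor:eta}.
\end{proof}

These blocks account for the flux of $T$ through the walls.

\begin{lem}\label{lem:flux}
For $x\in\tau^\circ$, the number $b(x):=\Theta_\sigma(x)(\nu_\sigma,\nu_\sigma)$ does not depend on $\sigma\supset\tau$. If $b(x)=0$, then all the vectors $\Theta_\sigma(x)\nu_\sigma$ vanish. If $b(x)>0$, there are real linear combinations $\ell_1,\dots,\ell_{n-1}$ of valuations of affine units near $x$ such that
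$$\Theta_\sigma(x)\nu_\sigma=(d\ell_1\wedge\dots\wedge d\ell_{n-1})_\sigma\qquad\text{for all }\sigma\supset\tau .$$
\end{lem}

\begin{proof}
By Definition \ref{pres}, over some neighborhood $\Omega$ of $x$ the form $T$ is the pullback of a superform $\sum T_{IJ}\,d'y_I\wedge d''y_J$ by the valuations $y_i$ of finitely many affine units. Let $\mathcal E$ be the real vector space with basis $(dy_i)$. It maps compatibly to the covectors of $\tau$ and of every $\sigma\supset\tau$. Up to a sign depending only on $n$, which we absorb into $T_{IJ}$, we have
$$\Theta_\sigma(x)=\sum_{I,J}T_{IJ}(x)\,(dy_I)_\sigma\otimes(dy_J)_\sigma .$$
By \eqref{normal}, the number $\langle\nu_\sigma,(dy_J)_\sigma\rangle$ does not depend on $\sigma$. Hence $\Theta_\sigma(x)\nu_\sigma=\xi_\sigma$ for a single $\xi\in\bigwedge^{n-1}\mathcal E$, and $b(x)=\xi|_\tau/\mathrm{vol}_\tau$. This proves the first claim. The second holds because $\Theta_\sigma$ is positive semidefinite.

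Suppose that $b(x)>0$. Then $\mathcal E$ surjects onto the covectors of $\tau$. Let $\mathcal E_0$ be the kernel. Choose a basis $e_1,\dots,e_{n-1}$ of a complement such that $e_1\wedge\dots\wedge e_{n-1}$ and $\xi$ agree on $\tau$. On each $\sigma$, the elements of $\mathcal E_0$ are multiples of $\nu_\sigma$, so every term with two factors in $\mathcal E_0$ vanishes there. Modulo such terms, $\xi=(e_1+e_1')\wedge\dots\wedge(e_{n-1}+e_{n-1}')$ for suitable $e_j'\in\mathcal E_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
It remains to show that the right hand side of \eqref{integral} is non-negative.

\step{1}{Extension of $\eta$ to real points.}

By \eqref{mono}, the map $x\mapsto(\sup|a|)\,x-\eta(x)$ is monotone on $\sigma^\circ\cap\Q^n$. We extend it to a maximal monotone operator. Such an operator has a closed graph and is single valued almost everywhere in the interior of its domain \cite{AA}. Since $\eta$ is bounded, $\eta(x')$ therefore converges as the rational point $x'$ tends to $x$, for almost every $x\in\sigma^\circ$. We call these points \emph{good} and denote the limit by $\eta(x)$. This gives a bounded measurable field on $\sigma^\circ$, and \eqref{mono} holds for all pairs of good points.

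Taking difference quotients, we see that the symmetric part of $a-\nabla\eta$ is positive semidefinite in the sense of distributions. We pair it with $\chi\Theta_\sigma$ for a test function $\chi\geq0$. As $\Theta_\sigma$ is divergence free, we get
\begin{equation}\label{parts}
\int_\sigma\chi\,\langle\Theta_\sigma,a\rangle\,dx\ \ge\ -\int_\sigma\langle\eta,\Theta_\sigma\,d\chi\rangle\,dx .
\end{equation}
Since $\eta$ is bounded, this extends to all Lipschitz functions $\chi\geq0$ that vanish on $\partial\sigma$.

\step{2}{Reduction to the walls.}

In \eqref{parts}, let $\chi$ be the product of the functions $\min(1,\nu_\sigma/\rho)$ over the facets of $\sigma$. The set where two factors are less than $1$ has volume $O(\rho^2)$, so it contributes $O(\rho)$. Thus
$$\sum_\sigma\int_\sigma\langle\Theta_\sigma,a\rangle\,dx\ \ge\ -\sum_\tau J_\tau(\rho)-O(\rho),$$
where
$$J_\tau(\rho):=\sum_{\sigma\supset\tau}\frac1\rho\int_{\sigma\cap\{\nu_\sigma<\rho\}}\langle\eta,\Theta_\sigma\nu_\sigma\rangle\,dx .$$
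It suffices to prove $\limsup_{\rho\to0}J_\tau(\rho)\le0$ for every wall $\tau$.

\step{3}{The contribution of a wall.}

Let $\Xi$ be a compact subset of $\tau^\circ\cap\{b>0\}$. For $x\in\Xi$ and small $s>0$, put
$$\Phi_\sigma(x,s):=x+\frac{s}{b(x)}\,\Theta_\sigma(x)\nu_\sigma\ \in\sigma^\circ .$$
For small $s$, this is the restriction of a diffeomorphism, and $\nu_\sigma\circ\Phi_\sigma=s$. Its Jacobian with respect to $\mathrm{vol}_\tau\wedge ds$ and $\mathrm{vol}_\sigma$ is $1+O(s)$. In particular, for almost every $(x,s)$ all the points $\Phi_\sigma(x,s)$ are good.

Fix such a pair. We approximate $x$, the number $s/b(x)$ and the coefficients of the $\ell_j$ in Lemma \ref{lem:flux} by rational ones. The inequality of Lemma \ref{lem:wall} is unchanged if we replace $(\xi,\eps)$ by $(m\xi,\eps/m)$, so we may clear denominators and apply it. In the limit we obtain
$$\sum_{\sigma\supset\tau}\bigl\langle\eta(\Phi_\sigma(x,s)),\,\Theta_\sigma(x)\nu_\sigma\bigr\rangle\le C_\Xi\,s .$$
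By compactness, the constant $C_\Xi$ and the allowed range of $s$ depend only on $\Xi$. As $\eta$ is bounded and $\Theta_\sigma$ is smooth, the sets $\Phi_\sigma(\Xi\times(0,\rho))$ together contribute at most $O(\rho)$ to $J_\tau(\rho)$. Estimating the rest of the strips by absolute values, we get
$$\limsup_{\rho\to0}J_\tau(\rho)\le\sup|\eta|\sum_{\sigma\supset\tau}\int_{\tau\setminus\Xi}|\Theta_\sigma\nu_\sigma| .$$
By Lemma \ref{lem:flux}, the integrand vanishes where $b=0$. So the right hand side tends to zero as $\Xi$ exhausts $\tau^\circ\cap\{b>0\}$.

This proves $\int_YT\wedge\varphi^*\alpha\ge0$ for every $\alpha$ satisfying \eqref{hyp}. Hence $\varphi_*T$ is approximable. \qed

\begin{bem}\label{abelian}
The approximating curves cannot in general be found inside $Y$. Let $Y=E_1\times E_2$, where $E_1$ and $E_2$ are the Tate curves with parameters $\varpi$ and $2\varpi$. These are not isogenous. Let $x_1,x_2$ be the valuations of the uniformizing coordinates.

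For a smooth projective curve $C\to Y$, the integral of $d'x_1\wedge d''x_2$ over $C$ is the monodromy pairing of the two cycles on the skeleton of $C$ given by the slopes of $x_1$ and $x_2$. It vanishes because the composition $E_1\to\operatorname{Jac}(C)\to E_2$ is zero. The closed positive form $T=d'(x_1+x_2)\wedge d''(x_1+x_2)$ has a non-zero pairing with $d'x_1\wedge d''x_2$. So $T$ is not even a limit of real $1$-cycles on $Y$. By Theorem \ref{thmA}, it becomes a limit of effective cycles under a projective embedding of $Y$.
\end{bem}

\section{Failure of approximation in intermediate dimension}

In this section, $K$ is arbitrary. We use the following example.

\begin{satz}[Babaee--Huh {\cite[\S5]{BH}}]\label{BH}
There are a smooth projective toric fourfold $X_0$ and a positively weighted balanced fan $\mathcal C_0$, formed by two-dimensional cones of the fan of $X_0$, such that:
\begin{enumerate}
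\item Every balanced weighting of the cones of $\mathcal C_0$ is a multiple of $\mathcal C_0$.
\item The form $(D,D')\mapsto D\cdot D'\cdot\mathcal C_0$ on $\operatorname{Pic}(X_0)_\R$ has at least two positive eigenvalues.
\end{enumerate}
\end{satz}

Both statements concern only the fan, so they hold over every field.

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $X:=X_0\times(\PP^1)^{n-4}$ and $\mathcal C:=\mathcal C_0\times\R^{p-2}\times\{0\}\subset\R^n$. This is a $p$-dimensional tropical cycle, and its support is a union of cones of the fan of $X$. We fix an ample divisor $H$ on $X$ and scale the weights so that $H^p\cdot\mathcal C=1$.

\step{1}{Smooth forms on $X^{\an}$.}

Let $\gamma$ be a smooth probability density on $\R^n$ with compact support. The convolution of the current $\delta_{\mathcal C}$ with $\gamma$ is a closed superform $T_\gamma$ of bidegree $(n-p,n-p)$. Each cone contributes a non-negative function times $\bigwedge_id'\ell_i\wedge d''\ell_i$, where the $\ell_i$ are linear equations of its span. So $T_\gamma$ is strongly positive.

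The pullback of $T_\gamma$ to the torus extends to $X^{\an}$. Indeed, near a point of the orbit of a cone $\tau$, only the cones containing $\tau$ contribute, and there each of them agrees with its sum with the span of $\tau$. Thus $T_\gamma$ is locally pulled back from $\R^n/\R\tau$, that is, by characters that are invertible near the orbit. We get a closed strongly positive smooth form on $X^{\an}$, which we also call $T_\gamma$.

In the same way, convolving the convex support function of an ample divisor $D$ with such a density gives a smooth metric on $\OO(D)$. Let $\omega_D$ be its curvature. For ample divisors $D_1,\dots,D_p$ and a subvariety $Z$ of dimension $p$, we have
\begin{equation}\label{degrees}
\int_Z\bigwedge_i\omega_{D_i}=D_1\cdots D_p\cdot Z,\qquad
\int_{\mathcal C}\bigwedge_i\omega_{D_i}=\int_XT_\gamma\wedge\bigwedge_i\omega_{D_i}=D_1\cdots D_p\cdot\mathcal C .
\end{equation}
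The first formula is from \cite[\S6.4]{CLD}. The others follow from the fan displacement rule \cite{FS}, because $\omega_D$ is an average of translates of the tropical hypersurface of $D$.

\step{2}{A compact convex set.}

For a subvariety $Z\subset X$ of dimension $p$, let $c_Z$ be the multilinear form $(D_i)\mapsto D_1\cdots D_p\cdot Z$ on $\operatorname{Pic}(X)_\R$. Define $c_{\mathcal C}$ in the same way. Put
$$e(Z):=\frac{(\delta_{\Trop Z},\,c_Z)}{H^p\cdot Z},$$
where the current $\delta_{\Trop Z}$ on $\R^n$ is zero if $Z$ lies in the toric boundary. Let $\mathcal K$ be the closed convex hull of all $e(Z)$, for the weak topology on the first factor.

With a wide enough density, $\omega_H$ is positive definite on any given compact subset of $\R^n$. So \eqref{degrees} bounds the local masses of the first components. The second components are bounded as well. Hence $\mathcal K$ is compact. For $(S,c)\in\mathcal K$, the current $S$ is closed, and its coefficients form a symmetric positive semidefinite matrix of measures. By lower semicontinuity of the mass, we have
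\begin{equation}\label{lsc}
\int_{\R^n}S\wedge\bigwedge_i\omega_{D_i}\le c(D_1,\dots,D_p)\quad\text{for ample }D_i,\qquad c(H,\dots,H)=1.
\end{equation}

Assume that every $T_\gamma$ is approximable. We test the approximation against pullbacks of compactly supported superforms and against the forms $\bigwedge_i\omega_{D_i}$. This shows $(T_\gamma,c_{\mathcal C})\in\mathcal K$. Shrinking the support of $\gamma$ to the origin, we get $(\delta_{\mathcal C},c_{\mathcal C})\in\mathcal K$.

\step{3}{The point $(\delta_{\mathcal C},c_{\mathcal C})$ is extreme in $\mathcal K$.}

Suppose that it is the midpoint of $(S,c)$ and $(S',c')$ in $\mathcal K$. By positivity, $S$ is supported on $\mathcal C$. For each multi-index $J$, the functional $\mu\mapsto S(\mu\wedge d''x_J)$ is an ordinary closed $p$-dimensional current with measure coefficients. By the support and constancy theorems for normal currents \cite[4.1.20, 4.1.31]{Fed}, it is a constant linear combination of the maximal cells of $\mathcal C$. We take these cells to be the products of the cones of $\mathcal C_0$ with $\R^{p-2}\times\{0\}$.

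Since $S$ is symmetric, it follows that $S$ is given by a weighting of these cells. The weighting is balanced because $S$ is closed. By Theorem \ref{BH}(i), $S=m\,\delta_{\mathcal C}$ for some $m$, and $m\le1$ by \eqref{degrees} and \eqref{lsc}. The same holds for $S'$, so $S=S'=\delta_{\mathcal C}$.

Now \eqref{lsc} gives $c\ge c_{\mathcal C}$ and $c'\ge c_{\mathcal C}$ on all tuples of ample divisors. Their average is $c_{\mathcal C}$, so $c=c'=c_{\mathcal C}$.

\step{4}{The contradiction.}

By Milman's converse to the Krein--Milman theorem, the extreme point lies in the closure of the set of all $e(Z)$. So $c_{\mathcal C}$ is a limit of positive multiples of forms $c_Z$ with $Z$ irreducible.

Let $H_1,\dots,H_{p-2}$ be the pullbacks of a point from the first $p-2$ factors $\PP^1$. By the Hodge index theorem, the bilinear form $c_Z(\,\cdot\,,\cdot\,,H_1,\dots,H_{p-2})$ has at most one positive eigenvalue. This property passes to the limit. But the restriction of $c_{\mathcal C}(\,\cdot\,,\cdot\,,H_1,\dots,H_{p-2})$ to $\operatorname{Pic}(X_0)_\R$ is a positive multiple of the form in Theorem \ref{BH}(ii). This is a contradiction, so some $T_\gamma$ is not approximable.
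\end{proof}

\begin{kor}
Let $2\le p\le n-2$. Every projective variety of dimension $n$ over $K$ has a projective birational model that carries a closed strongly positive smooth $(n-p,n-p)$-form which is not approximable.
\end{kor}

\begin{proof}
Let $X$ and $T$ be as in Theorem \ref{thmB}. Since $X$ is rational, some projective birational model $Y$ of the given variety has a generically finite morphism $\varphi\colon Y\to X$. Direct images of approximable currents are approximable, and $\varphi_*\varphi^*T=\deg(\varphi)\,T$. Hence $\varphi^*T$ is not approximable.
\end{proof}

\begin{thebibliography}{GRW}

\bibitem[AA]{AA} G.~Alberti and L.~Ambrosio, \emph{A geometrical approach to monotone functions in $\R^n$}, Math. Z. 230 (1999).

\bibitem[AB]{AB} K.~Adiprasito and F.~Babaee, \emph{Convexity of complements of tropical varieties, and approximations of currents}, Math. Ann. 373 (2019).

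\bibitem[BE]{BE} S.~Boucksom and D.~Eriksson, \emph{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. 378 (2021).

\bibitem[Ber]{Ber} V.~Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. 137 (1999).

\bibitem[BGS]{BGS} G.~Bouchitt\'e, W.~Gangbo and P.~Seppecher, \emph{Michell trusses and lines of principal action}, Math. Models Methods Appl. Sci. 18 (2008).

\bibitem[BH]{BH} F.~Babaee and J.~Huh, \emph{A tropical approach to a generalized Hodge conjecture for positive currents}, Duke Math. J. 166 (2017).

\bibitem[BPR]{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. 3 (2016).

\bibitem[CLD]{CLD} A.~Chambert-Loir and A.~Ducros, \emph{Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich}, arXiv:1204.6277v1.

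\bibitem[Dem]{Dem} J.-P.~Demailly, \emph{Courants positifs extr\^emaux et conjecture de Hodge}, Invent. Math. 69 (1982).

\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[Fed]{Fed} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[FM]{FM} J.~Fresnel and M.~Matignon, \emph{Sur les espaces analytiques quasi-compacts de dimension 1 sur un corps valu\'e complet ultram\'etrique}, Ann. Mat. Pura Appl. 145 (1986).

\bibitem[FS]{FS} W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997).

\bibitem[GK1]{GK1} W.~Gubler and K.~K\"unnemann, \emph{A tropical approach to nonarchimedean Arakelov geometry}, Algebra Number Theory 11 (2017).

\bibitem[GK2]{GK2} W.~Gubler and K.~K\"unnemann, \emph{Positivity properties of metrics and delta-forms}, J. Reine Angew. Math. 752 (2019).

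\bibitem[GR]{GR} W.~Gubler and J.~Rabinoff, \emph{Classically psh and pluriharmonic functions on Berkovich spaces}, arXiv:2506.13548.

\bibitem[GRW]{GRW} W.~Gubler, J.~Rabinoff and A.~Werner, \emph{Skeletons and tropicalizations}, Adv. Math. 294 (2016).

\bibitem[Gub]{Gub} W.~Gubler, \emph{Forms and currents on the analytification of an algebraic variety (after Chambert-Loir and Ducros)}, in: Nonarchimedean and tropical geometry, Springer, 2016.

\bibitem[Lag]{Lag} A.~Lagerberg, \emph{Super currents and tropical geometry}, Math. Z. 270 (2012).

\bibitem[Sp]{Sp} D.~Speyer, \emph{Parameterizing tropical curves I: Curves of genus zero and one}, Algebra Number Theory 8 (2014).

\bibitem[Sul]{Sul} D.~Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976).

\bibitem[Th]{Th} A.~Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne. Applications \`a la th\'eorie d'Arakelov}, Thesis, Universit\'e de Rennes 1, 2005.

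\bibitem[Wa]{Wa} V.~Wanner, \emph{Comparison of two notions of subharmonicity on non-archimedean curves}, arXiv:1801.04713.

\bibitem[Wu]{Wu} L.~Wu, \emph{On the local theory of non-archimedean psh functions}, arXiv:2609.27610.

\bibitem[Zh]{Zh} S.~Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. 8 (1995).

\end{thebibliography}

\end{document}
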